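# Optimal Transformations of Muller Automata without Morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alternating cycle decomposition turns a deterministic Muller automaton into a parity automaton. The result is known to be minimal among the non-deterministic history-deterministic automata that map back to the input. We remove the hypothesis that such a map exists, and we allow alternation. After merging and discarding parts of the decomposition, one obtains an automaton with the least number of states and of priorities among *all* history-deterministic alternating parity automata for the language. This proves the conjecture of Casares, Löding and Walukiewicz that canonical layered automata are minimal in this class.

We derive two further results. The original transformation remains optimal against alternating transformations of transition systems. Moreover, minimising history-deterministic alternating parity automata is polynomial-time equivalent to solving parity games.

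## 1 Introduction

Games with an ω-regular objective are usually solved by composing them with a parity automaton for that objective. The composition preserves the winner if the automaton is deterministic. More generally, it does so if the automaton is *history-deterministic* (HD), meaning that its choices can be resolved from the part of the input already read [HP06]. For alternating automata, history-determinism is exactly the property needed for such compositions [BL19]. It is therefore natural to ask for the smallest HD alternating parity automaton recognising a given language. Throughout, acceptance is defined on transitions and the size of an automaton is its number of states.

Building on Zielonka trees [Zie98], Casares, Colcombet and Fijalkow [CCF20] introduced the *alternating cycle decomposition* (ACD) of a Muller transition system. They proved that it yields a smallest parity system with a locally bijective morphism to the given one. With Lehtinen, they extended this result to history-deterministic mappings [CCFL24]. Both theorems concern competitors obtained by duplicating states of the input, and neither allows alternation.

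Without a morphism the situation is different. Minimisation is NP-hard for deterministic parity automata and for non-deterministic HD Büchi automata [AE25], whereas it is polynomial for non-deterministic HD co-Büchi automata [AK22]. Casares, Löding and Walukiewicz [CLW26] combined the co-Büchi construction with Zielonka trees in their *layered automata*. They showed that every ω-regular language has a canonical minimal consistent layered automaton, and that it defines an HD alternating parity automaton. They conjectured that no HD alternating parity automaton is smaller. The corresponding lower bound was known for non-deterministic HD co-Büchi and Büchi automata [AK22, AKL24], and for non-deterministic HD parity automata recognising Muller conditions [CCFL24]. We prove it in general.

**Contributions.**

- **Optimality without morphisms.** From a deterministic Muller automaton $\mathcal A$ we build an HD alternating parity automaton $\mathcal M_{\mathcal A}$ by reducing its ACD. Every HD alternating parity automaton for the same language has at least as many priorities (Proposition 13) and at least as many states (Theorem 14).
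- **The ACD against alternation.** The size-optimality theorems for parity transformations in [CCF20, CCFL24] extend to alternating transformations (Corollary 18).
- **Minimality of layered automata.** The conjecture of [CLW26] holds (Corollary 19).
- **Minimisation.** Minimising a given HD alternating parity automaton is polynomial-time Turing equivalent to solving parity games (Theorem 20).

The lower bound and the minimisation algorithm are new. The automaton $\mathcal M_{\mathcal A}$ is essentially the canonical automaton of [CLW26], presented through the ACD. We construct it in full to keep the main theorem self-contained.

**Organisation of the paper.** Section 2 contains the definitions. Section 3 describes the transformation, and Section 4 proves its optimality. The applications are in Section 5.

## 2 Notations and definitions

### 2.1 Graphs and their languages

We fix a finite alphabet $\Sigma$. A *graph* is a finite directed graph with edges labelled by letters, in which at most one edge with a given label leaves each vertex. A path is determined by its first vertex $v$ and its label $w$, and we write it $(v,w)$. If $w$ is finite, its last vertex is $v\cdot w$. The *follower set* $\mathrm{Fol}(v)\subseteq\Sigma^*$ consists of the labels of the finite paths from $v$. Strongly connected graphs are required to have an edge. A *component* is a maximal strongly connected subgraph.

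A *morphism* $\mu:D\to G$ is a map on vertices such that $\mu(p\cdot a)=\mu(p)\cdot a$ whenever $p\cdot a$ is defined. A path $(p,w)$ of $D$ is a *lift* of $(\mu(p),w)$. The morphism is a *covering* if $\mathrm{Fol}(p)=\mathrm{Fol}(\mu(p))$ for all $p$.

**Fact 1.** Let $\mu:D\to G$ be a covering and $C$ a component of $G$. From every vertex of $\mu^{-1}(C)$ one can reach, inside $\mu^{-1}(C)$, a component of $D$ on which $\mu$ is a covering of $C$.

Indeed, any bottom component of the subgraph induced by $\mu^{-1}(C)$ has this property.

A *base* is a graph with a language $L_v\subseteq\Sigma^\omega$ for each vertex $v$, such that $L_{v\cdot a}=a^{-1}L_v$ along every edge. An infinite path $(v,w)$ is *accepting* if $w\in L_v$, and *rejecting* otherwise. Removing a finite prefix does not change this status. A graph with a morphism $\mu$ to a base becomes a base by setting $L_p=L_{\mu(p)}$.

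A deterministic Muller automaton is a base, with $L_v$ the language accepted from $v$. So is the *residual graph* $R_L$ of an ω-regular language $L$. Its vertices are the languages $u^{-1}L$, with $v\cdot a=a^{-1}v$ and $L_v=v$.

### 2.2 Alternation and history-determinism

We use a presentation of alternation in which transitions are easy to delete.

**Definition 2.** A *system* over a base $G$ has finitely many states, each lying over a vertex of $G$, and finitely many transitions. A transition has a source, a letter $a$, a target and a priority in $\mathbb N$. If its source lies over $v$, its target lies over $v\cdot a$.

For each state $q$ over $v$ and each letter $a\in\mathrm{Fol}(v)$, each of the players Eve and Adam has a non-empty family of *moves*. These are sets of $a$-transitions leaving $q$, and every move of Eve must intersect every move of Adam.

A *run* is a sequence of consecutive transitions. It lies over a path of $G$. An infinite run is *accepting* if the least priority occurring infinitely often is even.

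A *resolver* for a player from $q$ chooses one of that player's moves, given a finite run from $q$ and the next letter. A run is *consistent* with the resolver if each of its transitions belongs to the chosen move. Only the choices after consistent runs matter. Moves are non-empty, so a consistent finite run can be extended consistently along any path of $G$.

A resolver for Eve is *sound* if all its consistent runs over accepting paths are accepting. A resolver for Adam is *sound* if all its consistent runs over rejecting paths are rejecting. We write $\sigma[\rho]$ for the continuation of a resolver $\sigma$ after a consistent finite run $\rho$. If $\sigma$ is sound, so is $\sigma[\rho]$. A system is *sound* if it has at least one state and both players have sound resolvers from every state.

An *alternating parity automaton* is a tuple $\mathcal B=(Q,q_0,\delta)$, where each $\delta(q,a)$ is a positive Boolean formula, without constants, over $\mathbb N\times Q$. Its atoms are the $a$-transitions leaving $q$. Eve's moves are the sets satisfying $\delta(q,a)$, and Adam's are those satisfying the dual formula. For an ω-regular language $L$, this gives a system $R_L\times\mathcal B$ over $R_L$, with states $(v,q)$.

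We say that $\mathcal B$ is an *HD automaton for $L$* if both players have sound resolvers from $(L,q_0)$. This is the usual notion [BL19]: a move records the outcomes that a strategy in $\delta(q,a)$ leaves to the opponent. Deterministic automata and non-deterministic HD automata are special cases.

**Lemma 3 (Trimming).** In a system, let $Q'$ be the set of states from which both players have sound resolvers. If $Q'\neq\emptyset$, it is the set of states of a sound system.

*Proof.* Keep the set $\Delta'$ of transitions between states of $Q'$. The new moves of a player at $(q,a)$ are the sets $M\cap\Delta'$, where $M$ is the first move on $a$ of one of their sound resolvers from $q$. Two such moves $M,M'$ of opposite players share a transition. Both resolvers remain sound after it, so it belongs to $\Delta'$. Intersecting the moves of a sound resolver with $\Delta'$ gives a sound resolver of the new system. ∎

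**Lemma 4 (Restriction).** In a sound system, fix a player $P$ and a set $\Delta$ of transitions. Let $Q'$ be the set of states from which $P$ has a sound resolver whose consistent runs use only $\Delta$. If $Q'\ne\emptyset$, there is a sound system on $Q'$ whose transitions are those of $\Delta$ between states of $Q'$.

Moreover, each sound resolver $\sigma$ of the opponent from a state of $Q'$ induces a sound resolver of the new system, whose consistent runs are consistent with $\sigma$.

*Proof.* Let $\Delta'$ be the set of transitions kept. Give $P$ the old moves contained in $\Delta'$, and intersect the opponent's moves with $\Delta'$. Opposite moves still intersect. The continuations of a resolver witnessing $q\in Q'$ are again witnesses. Hence all the moves it chooses are contained in $\Delta'$, and it is a resolver of the new system. In particular, $P$'s families of moves are non-empty. For the opponent, intersect the moves chosen by $\sigma$ with $\Delta'$. ∎

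### 2.3 The alternating cycle decomposition

A *loop* of a Muller automaton or transition system is a strongly connected subgraph. It is accepting or rejecting according to its set of edges. The ACD [CCF20] is a forest of loops. Its roots are the components. The children of a loop $\ell$ are the maximal loops inside $\ell$ with the opposite status.

Each node has a priority, which is even exactly when the loop is accepting. Priorities increase by one from parent to child. Those of the roots lie all in $\{0,1\}$ or all in $\{1,2\}$, whichever uses fewer priorities in total.

We use one result from [CCF20, Section 4.4]. For a deterministic automaton with all states accessible, the ACD uses the least number of priorities of any equivalent deterministic parity automaton.

## 3 A transformation of Muller automata into alternating parity automata

We modify the ACD in two ways. We merge states of a child that allow the same paths, and we discard a child if all its paths are allowed by a sibling. These are the safe minimisation and centralisation steps of [AK22, CLW26].

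### 3.1 Reduced trees

An *extension* of a graph $C$ is a strongly connected graph $D$ whose vertices are pairs $p=(v,F)$ with $F=\mathrm{Fol}(p)$, such that $\mu(v,F)=v$ defines a morphism to $C$. Then $(v,F)\cdot a=(v\cdot a,a^{-1}F)$. Hence an extension is determined by any one of its vertices.

Write $(v,F)\le(v',F')$ if $v=v'$ and $F\subseteq F'$. Write $D\preceq D'$ if $p\le p'$ for some $p\in D$ and $p'\in D'$. In that case $p\cdot u\le p'\cdot u$ for all $u\in\mathrm{Fol}(p)$. Thus every vertex of $D$ is below a vertex of $D'$, and every path of $C$ that lifts to $D$ lifts to $D'$.

It follows that $\preceq$ is transitive. It is also antisymmetric. If $D\preceq D'\preceq D$ and $p$ is maximal in $D$, then $p\le p'\le p''$ with $p'\in D'$ and $p''\in D$, so $p=p'$ and $D=D'$.

The next lemma is a form of the synchronising words of symbolic dynamics [LM95] and of the central sequences of [CLW26].

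**Lemma 5.** Let $D$ be maximal in a finite set $\mathcal H$ of extensions of $C$. Then $D$ has a *synchronising path*: a finite path $(p,z)$ such that every lift of $(\mu(p),z)$ to a member of $\mathcal H$ ends in $p\cdot z$.

*Proof.* Choose a path $(p,z)$ of $D$ for which the set $Y$ of endpoints of these lifts has minimum size. Let $y\in Y$. Then $p\cdot z\le y$, since appending a word of $\mathrm{Fol}(p\cdot z)\setminus\mathrm{Fol}(y)$ would decrease $|Y|$. By maximality of $D$, we have $y\in D$. A lift ending in $y$ is therefore a path of $D$ with the same set $Y$. By symmetry $y\le p\cdot z$, so $y=p\cdot z$. ∎

Suppose that $C$ is given with a finite set of extensions, called its *children*. A non-empty finite path of $C$ is *blocking* if it lifts to no child. An infinite path is *proper* if none of its suffixes lifts to a child. A lift is determined by its first vertex, for which there are finitely many choices. Hence a path is proper if and only if it contains infinitely many disjoint blocking paths.

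At a given moment along an infinite path, the *surviving lifts* are the lifts to children of the suffixes, possibly empty, of the part read so far. The *oldest* ones are those that started first.

**Fact 6.** If a path is not proper, then from some moment on there are surviving lifts, and the oldest ones survive forever.

Indeed, suppose that an infinite lift starts at position $i$. Only finitely many lifts start at or before $i$, so eventually all the finite ones among them have ended.

**Definition 7.** A *reduced tree* is a finite tree whose nodes are strongly connected bases, each marked even or odd, such that for every node $C$:

1. the children of $C$ are pairwise $\preceq$-incomparable extensions of $C$, of the opposite parity;
2. $C$ has a blocking path;
3. the proper paths of $C$ are accepting if $C$ is even, and rejecting if $C$ is odd.

By strong connectivity, a node has blocking paths between any two of its vertices.

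A vertex *refines* $v$ if it is sent to $v$ by zero or more applications of $\mu$. A *tip* is a vertex refined only by itself. We let $N(v)$ be the number of tips refining $v$. Thus $N(v)=1$ if $v$ is a tip, and $N(v)=\sum_{\mu(p)=v}N(p)$ otherwise.

### 3.2 The reduced alternating cycle decomposition

Let $\mathcal A$ be a complete deterministic Muller automaton with all states accessible. Let $L$ be its language and $R=R_L$. Sending each state to its language is a covering $\mathcal A\to R$.

**Definition 8 (Reduced ACD).** We build a forest in which each node $C$ comes with a node $\ell$ of the ACD of $\mathcal A$ and a language-preserving covering $\pi:\ell\to C$.

- The roots are the components of $R$. For each of them, Fact 1 provides a component $\ell$ of $\mathcal A$.
- Suppose that $C$, $\ell$ and $\pi$ are given. For each child $\ell'$ of $\ell$, the map $q\mapsto(\pi(q),\mathrm{Fol}_{\ell'}(q))$, with follower sets taken inside $\ell'$, is a covering of an extension $D_{\ell'}$ of $C$. The children of $C$ are the $\preceq$-maximal extensions so obtained. Each is paired with one loop $\ell'$ that produces it.

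A node is even if its loop is accepting. Priorities are assigned by the rule of Section 2.3.

**Lemma 9.** Every tree of this forest is reduced.

*Proof.* Condition 1 holds by construction.

For condition 2, fix $v\in C$ and let $\pi^{-1}(v)=\{q_1,\dots,q_m\}$. Choose $z=z_1\cdots z_m$ so that $z_i$ visits all edges of $\ell$ from $q_i\cdot z_1\cdots z_{i-1}$. This is possible because $\pi$ is a covering. Every lift of $(v,z)$ to $\ell$ visits all edges of $\ell$. Hence $(v,z)$ lifts to no child $\ell'$, and so to no $D_{\ell'}$.

For condition 3, lift a proper path of $C$ to $\ell$, and consider the loop of edges that it visits infinitely often. If this loop were contained in a child $\ell'$, a suffix of the path would lift to $D_{\ell'}$, and hence to a child of $C$. So it is contained in no child, and it has the status of $\ell$. ∎

### 3.3 The reduced ACD-transformation

A vertex of $R$ outside all components also counts as a tip. Each tip $t$ determines a sequence $t_0,\dots,t_k=t$ with $t_0\in R$ and $t_i=\mu(t_{i+1})$.

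**Definition 10.** The states of $\mathcal M_{\mathcal A}$ are the tips, and its initial state is any tip refining $L$. Let $t$ be a tip and $a$ a letter.

- If the $a$-edge leaving $t_0$ lies in no component of $R$, there is a single transition, to a tip refining $t_0\cdot a$. It carries the least priority of the forest, and its *depth* is $-1$.
- Otherwise, let $j$ be largest such that $t_j\cdot a$ is defined in the node of $t_j$, and let $x$ be the priority of that node. The transitions are the pairs $(x,t')$ with $t'$ a tip refining $t_j\cdot a$, and their *depth* is $j$. The formula $\delta(t,a)$ is their disjunction if $x$ is odd, and their conjunction if $x$ is even.

The size of $\mathcal M_{\mathcal A}$ is $\sum_{v\in R}N(v)$.

**Example 11.** Let $L\subseteq\{a,b\}^\omega$ consist of the words with finitely many factors $aa$, and let $\mathcal A$ remember the last two letters. Its ACD has a rejecting root with one child, on the states $ab$, $ba$ and $bb$. The transformation of [CCF20] has four states. Here $R$ has one vertex, and $ab$ and $bb$ have the same follower set in the child. So $\mathcal M_{\mathcal A}$ has two states.

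The resolvers in the next proof are those of [KS15, CLW26].

**Proposition 12 (Correctness).** $\mathcal M_{\mathcal A}$ is an HD automaton for $L$.

*Proof.* We describe Eve's resolver; Adam's is dual. Suppose that she must resolve a disjunction of depth $j$ on a letter $a$. Since the last transition of smaller depth, or since the start, the vertices $t_j$ have followed a path in one node. Extend this path by $a$. If it has surviving lifts, Eve chooses a tip refining the endpoint of an oldest one. Otherwise $t_j\cdot a$ is a tip and she has no choice.

Consider a rejecting consistent run over a word $w$. Let $j$ be the least depth occurring infinitely often; then $j\geq 0$. The vertices $t_j$ eventually follow an infinite path $\gamma$ of a node $C$. The least priority occurring infinitely often is that of $C$, so $C$ is odd.

If $\gamma$ were not proper, Eve would eventually choose a lift that survives forever, by Fact 6. All later transitions would have depth greater than $j$, a contradiction. So $\gamma$ is proper, hence rejecting. It lies over a suffix of the path $(L,w)$ of $R$, so $w\notin L$. ∎

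## 4 Optimality of the reduced ACD-transformation

**Proposition 13 (Optimality of the number of priorities).** Every HD alternating parity automaton for $L$ uses at least as many priorities as $\mathcal M_{\mathcal A}$.

*Proof.* Such an automaton has an equivalent deterministic one using no additional priorities [BL19]: one plays finite-memory sound resolvers against each other. By Section 2.3, it uses at least as many priorities as the ACD of $\mathcal A$. The reduced ACD is obtained by deleting subtrees and relabelling nodes, so it uses no more. ∎

**Theorem 14 (Optimality of the number of states).** Let $\mathcal B$ be any HD alternating parity automaton for $L$. For each residual $v$ of $L$, at least $N(v)$ states of $\mathcal B$ recognise $v$. In particular,
$$|\mathcal M_{\mathcal A}|\le|\mathcal B|.$$

HD co-Büchi automata can be exponentially smaller than all equivalent deterministic parity automata [KS15]. For those languages, $\mathcal M_{\mathcal A}$ is therefore exponentially smaller than the transformation of [CCF20], whichever $\mathcal A$ one starts from.

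### Proof of Theorem 14

As in [CCF20, CCFL24], we find disjoint sets of states for the children of a node and proceed by induction. Here we must also separate the vertices within one child, and each set must still carry sound resolvers for both players.

We first normalise the priorities. The idea of lowering priorities by two on part of an HD automaton appears, for non-deterministic automata, in [LP25].

In a system over an even node, call a sound resolver for Eve *eager* if every consistent run over a proper path contains priority $0$.

**Lemma 15.** Let $C$ be an even node of a reduced tree. For every sound system over $C$, there is a sound system with the same states in which Eve has an eager resolver from every state.

*Proof.* Let $m(q)$ be the largest priority of a transition leaving $q$. Among the sound systems with the given states, choose one minimising $\sum_q m(q)$.

Let $Z$ be the set of states with an eager resolver. A transition is a *success* if it has priority $0$ or its target is in $Z$. A sound resolver for Eve is *cautious* if every consistent finite run without a success has only priorities at least $2$. Let $U$ be the set of states outside $Z$ with a cautious resolver. The lemma follows from two claims.

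**Claim 1.** If some state is outside $Z$, then $U\neq\emptyset$.

Suppose that $U=\emptyset$, and let $\sigma$ be a sound resolver for Eve from a state outside $Z$. Let $\rho$ be a consistent finite run without a success. It ends outside $Z$. We can extend it in two ways, consistently and without a success.

First, $\sigma[\rho]$ is not cautious. So some such extension contains a new occurrence of priority $1$.

Second, consider the resolver that follows $\sigma[\rho]$ until $Z$ is reached, and then follows an eager resolver. It is sound and starts outside $Z$, so it is not eager. Thus it has a consistent run without priority $0$ over a proper path. Suffixes of proper paths are proper, so this run never reaches $Z$. A sufficiently long prefix of it extends $\rho$ along a blocking path.

Alternate the two extensions, starting from the empty run. The result is consistent with $\sigma$ and lies over a proper path, which is accepting. But it contains no $0$ and infinitely many $1$s. This contradicts soundness.

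**Claim 2.** $U=\emptyset$.

Divide the states into three classes: $Z$, $U$ and the rest. We *allow* the following transitions:

- from $Z$, the successes;
- from $U$, the successes and the transitions to $U$ of priority at least $2$;
- from the remaining states, all transitions.

A run of allowed transitions with finitely many $0$s eventually stays in one class.

Let Eve play an eager resolver from $Z$, a cautious one from $U$, and any sound one elsewhere. She restarts after each priority $0$ and each change of class. An eager resolver remains eager until a $0$ occurs, and a cautious one remains cautious until a success occurs. Hence only allowed transitions are used. Every consistent infinite run either contains infinitely many $0$s or eventually follows one sound resolver. So this resolver is sound. By Lemma 4, there is a sound system on all the states with just the allowed transitions.

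In that system, give priority $0$ to the successes leaving $U$, and subtract $2$ from the priorities of the other transitions leaving $U$. A run with infinitely many $0$s keeps them. Any other run eventually stays in one class, and its priorities are eventually unchanged or all lowered by $2$. So every run keeps its status, and the system remains sound.

For $q\in U$ we had $m(q)>0$, since otherwise $q\in Z$. Its new value is at most $\max(0,m(q)-2)<m(q)$. No other value increases. By minimality, $U=\emptyset$. ∎

The next lemma is the inductive step.

**Lemma 16.** Let $\mathcal S$ be a sound system over a node $C$ of a reduced tree, and let $Q_v$ be its set of states over $v$. There are pairwise disjoint sets $Y_p\subseteq Q_{\mu(p)}$, indexed by the vertices of all the children of $C$, such that each child $D$ carries a sound system whose states over $p\in D$ are $\{p\}\times Y_p$.

*Proof.* We may assume that $C$ is even. Otherwise, complement the languages, exchange the players and the parities of the nodes, and add $1$ to all priorities; then apply the same operation to the resulting systems. By Lemma 15, we may also assume that Eve has eager resolvers everywhere.

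*Step 1: Adam avoids priority $0$ over each child.* Let $D$ be a child. Form a system over $D$ with states $(p,q)$, for $q\in Q_{\mu(p)}$, by copying the transitions and moves of $\mathcal S$ along the edges of $D$. Every $Q_v$ is non-empty because $C$ is strongly connected, so this system is sound.

Take a sound resolver $\tau$ for Adam in it. Suppose that every consistent finite run had a consistent extension with a new $0$. Alternating these extensions with blocking paths of $D$ would give an accepting run over a proper path of $D$. This is impossible because $D$ is odd. So some continuation of $\tau$ never allows priority $0$.

Apply Lemma 4 to Adam and the transitions of positive priority. We obtain a sound system $\mathcal S_D$ over $D$. Let $X_p$ be the set of $q$ such that $(p,q)$ is a state of $\mathcal S_D$. The lemma also gives:

> $(\star)$ A sound resolver $\sigma$ for Eve from $q\in X_p$ in $\mathcal S$ induces one from $(p,q)$ in $\mathcal S_D$. Its consistent runs project to runs of $\mathcal S$ that are consistent with $\sigma$ and avoid priority $0$.

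*Step 2: one child can be separated from the others.* Let $\mathcal C$ be a non-empty set of children. For $D\in\mathcal C$, call a state $(p,q)$ of $\mathcal S_D$ *stable* if
$$q\in X_{p'}\ \Longrightarrow\ p'\le p\qquad\text{for every vertex }p'\text{ of a member of }\mathcal C.$$

**Claim.** For some $D\in\mathcal C$, Eve has a sound resolver from some state of $\mathcal S_D$ whose consistent runs visit only stable states.

Suppose not. Choose a vertex $p$ of a member of $\mathcal C$, a state $q\in X_p$, and an eager resolver $\sigma$ from $q$ in $\mathcal S$. We build, in phases, a run consistent with $\sigma$ that avoids priority $0$. At the start of a phase, the run ends in $X_p$ for some vertex $p$ of some $D\in\mathcal C$. Using $(\star)$ for the continuations of $\sigma$, we extend it three times.

1. In $\mathcal S_D$, follow a path from $p$ that ends with a synchronising path of $D$. Here Lemma 5 is applied to the set of *all* children of $C$.
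2. Continue in $\mathcal S_D$ to a state $(p_1,q_1)$ that is not stable. This is possible because the claim fails.
3. Choose a vertex $p'$ of some $D'\in\mathcal C$ with $q_1\in X_{p'}$ and $p'\not\le p_1$. Since $\mu(p')=\mu(p_1)$, there is a word $u\in\mathrm{Fol}(p')\setminus\mathrm{Fol}(p_1)$. Read $u$ from $(p',q_1)$ in $\mathcal S_{D'}$.

The run now ends in $X_{p'\cdot u}$, and the next phase can start.

The path of $C$ read during a phase is blocking. Indeed, a lift to any child would agree with our path in $D$ from the end of part 1. It would be at $p_1$ after part 2, and could not read $u$. The infinite run thus lies over a proper path and avoids priority $0$. This contradicts eagerness and proves the claim.

*Step 3: iteration.* Start with $\mathcal C$ the set of all children, and take $D$ from the claim. Apply Lemma 4 in $\mathcal S_D$ to Eve and the transitions with a stable source. This gives a sound system over $D$ whose states are all stable. It defines sets $Y_p\subseteq X_p$ for $p\in D$.

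If $p,p'\in D$ and $Y_p\cap Y_{p'}\ne\emptyset$, stability gives $p'\le p\le p'$, so $p=p'$. If $p'$ belongs to another member $D'$ of $\mathcal C$, then $Y_p\cap X_{p'}=\emptyset$, because $D'\not\preceq D$.

Remove $D$ from $\mathcal C$ and repeat, with the same sets $X_p$. Each later set $Y_{p'}$ is contained in $X_{p'}$, so it is disjoint from those of the children already treated. ∎

**Proposition 17.** A sound system over a node of a reduced tree has at least $N(v)$ states over each vertex $v$.

*Proof.* We use induction on the height of the node. By strong connectivity there is a state over every vertex, which settles the case where $v$ is a tip. Otherwise, Lemma 16 and the induction hypothesis give
$$|Q_v|\ \ge\sum_{\mu(p)=v}|Y_p|\ \ge\sum_{\mu(p)=v}N(p)=N(v).\qquad∎$$

*Proof of Theorem 14.* Apply Lemma 3 to $R\times\mathcal B$, and let $Q_v$ be the set of $q$ such that $(v,q)$ is kept. From $q\in Q_v$, Eve's resolver wins on every word of $v$ and Adam's wins on every other word. So $q$ recognises $v$, and the sets $Q_v$ are pairwise disjoint.

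We have $q_0\in Q_L$, and every residual is reachable from $L$. Hence every $Q_v$ is non-empty. This suffices when $v$ lies in no component of $R$. Otherwise, the part of the system over the component of $v$ is a sound system over a root. Proposition 17 gives $|Q_v|\ge N(v)$. ∎

## 5 Applications

### 5.1 Alternating transformations of transition systems

Let $\mathcal T$ be a Muller transition system with all states accessible, for instance a game or a non-deterministic automaton. Label each edge by its own name, and let $L_v$ be the set of accepting runs from $v$. This makes $\mathcal T$ a base.

**Corollary 18.** Let $\mathcal S$ be a system over $\mathcal T$. Suppose that over each initial vertex there is a state from which both players have sound resolvers. Then over every vertex, $\mathcal S$ has at least as many states as the ACD-transformation of [CCF20].

*Proof.* Working downwards in the ACD of $\mathcal T$, rename each vertex of a child by its name in the parent together with its follower set. Children become extensions. As edges have distinct labels, $\preceq$ is inclusion of loops, so siblings are incomparable. Conditions 2 and 3 of Definition 7 hold as in Lemma 9. Thus each tree is reduced.

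The number $N(v)$ counts the branches of the subtree of nodes containing $v$, and it is $1$ if $v$ is in no loop. This is the number of copies of $v$ in the ACD-transformation. We conclude by Lemma 3 and Proposition 17, as in the proof of Theorem 14. ∎

A locally bijective morphism to $\mathcal T$ gives such a system, with singletons as moves. So does a history-deterministic mapping in the sense of [CCFL24]. There we keep the states reached by its resolver, give Eve the singletons, and give Adam the set of all available transitions. The corollary therefore contains both earlier size-optimality theorems for parity systems.

### 5.2 Minimality of layered automata

A layered automaton [CLW26] is a sequence of graphs, the first one complete, with a morphism from each layer to the previous one. Layer $x$ has priority $x$. The tips are the states of an alternating automaton defined as in Definition 10.

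A word is *strongly accepted* (resp. *strongly rejected*) from a vertex of an even (resp. odd) layer if it labels a path from that vertex with no suffix lifting to the next layer. The automaton is *consistent* if no word is strongly accepted and strongly rejected from two vertices refining the same vertex of layer $1$.

We use two results of [CLW26]. Consistent layered automata are HD. Moreover, $L$ has a canonical one, $\mathcal A_L$, such that every consistent layered automaton for $L$ has a subautomaton with a surjective morphism to $\mathcal A_L$. In particular, $\mathcal A_L$ has the fewest tips among them.

**Corollary 19.** For every ω-regular language $L$, the alternating automaton of $\mathcal A_L$ has the least number of states among all HD alternating parity automata for $L$.

*Proof.* Give the roots of the reduced ACD priorities in $\{1,2\}$. Take $R$ as layer $1$, and for $x\ge2$ take the union of the nodes of priority $x$ as layer $x$. An even root is sent to layer $1$ by inclusion. This layered automaton recognises $L$ and has $|\mathcal M_{\mathcal A}|$ tips.

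By condition 3 of Definition 7, words strongly accepted from $p$ are in $L_p$, and words strongly rejected from $p$ are not. So the automaton is consistent, and $\mathcal A_L$ has at most $|\mathcal M_{\mathcal A}|$ tips. Apply Theorem 14. ∎

### 5.3 Minimisation of history-deterministic automata

The algorithm of [CLW26] takes a deterministic or layered automaton as input. We now allow any alternating parity automaton that is promised to be HD.

**Theorem 20.** The following problem is polynomial-time Turing equivalent to solving parity games: given an HD alternating parity automaton, compute an equivalent one with the least number of states and of priorities. It can be solved in quasi-polynomial time, and in polynomial time for any fixed number of priorities.

For hardness, view a parity game as an automaton over one letter. It is HD: the winner uses a winning strategy, and every resolver of the loser is sound. A minimal equivalent automaton has one state. Evaluating its formula, with the atoms of even priority set to true, gives the winner.

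For the algorithm, let $\mathcal B$ be an HD automaton for $L$ with $n$ states and $d$ priorities. Fix a reduced ACD for $L$, unknown to the algorithm, and call its nodes and vertices *true*. By Section 4, it has at most $d$ levels and at most $n$ vertices on each level, and $|R|\le n$. It suffices to compute $R$ and this forest. Below, *efficiently* means in polynomial time with an oracle for parity games with at most $d+2$ priorities. The time bounds then follow from [CJKLS17].

#### Two tools

A *block game* is played on a finite arena without dead ends. Its edges are labelled by non-empty regular languages of finite words, given by automata. The owner of the current position chooses an edge and a word in its label. Every play is required to produce an infinite word, and Eve wins if this word is in $L$. These games are determined [Mar75].

**Lemma 21.** Block games can be solved efficiently.

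*Proof.* We build a parity game. The owner spells the chosen word letter by letter in the trimmed automaton of the edge. After each letter, the players evaluate the transition formula of $\mathcal B$. The game stores the least priority produced by the current word, and emits it when a non-empty word is completed. Every other edge has a priority larger than those of $\mathcal B$, and losing for the player who is spelling.

Let the winner of the block game combine a winning strategy with a sound resolver. If the opponent spells one word forever, the opponent loses. Otherwise the play is decided by the run of $\mathcal B$, which the resolver wins. ∎

**Lemma 22.** Let $E\subseteq\Sigma^*$ be an unknown language with a deterministic automaton of at most $n+1$ states. Its minimal automaton can be computed in polynomial time from questions "$K\subseteq E$?" and "$K\cap E\ne\emptyset$?", with $K$ regular.

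*Proof.* Angluin's algorithm [Ang87] uses membership and equivalence queries, and is polynomial in $n$, $|\Sigma|$ and the length of the counterexamples. A membership query is one question and an equivalence query is two. An incorrect hypothesis with $h$ states has a counterexample of length at most $(n+1)h$. We find it letter by letter, intersecting $K$ with languages $x\Sigma^k$. ∎

#### Shadows

The algorithm maintains a quotient $G$ of $R$, initially with one vertex. Write $s:R\to G$ for the unknown covering and $[u]$ for the vertex of $G$ reached by $u$. We know the initial vertex of $G$, so we can compute $[u]$.

Consider the true trees whose roots cover a component of $G$ under $s$. Extend $s$ to them by $s(v,F)=(s(v),F)$. Each of their nodes then covers a graph, its *shadow*. The shadow of a child is an extension of the shadow of its parent. For a shadow $C$, let $\mathcal H(C)$ be the set of shadows of the children of all true nodes with shadow $C$.

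We shall build a forest whose roots are the components of $G$, and in which the children of $C$ are the maximal members of $\mathcal H(C)$. The roots are shadows by Fact 1. So all its nodes are shadows, and it has polynomial size. If $G=R$, it is the true forest.

Let $c$ be a vertex of this forest. A pair $(u,c)$ is *compatible* if $c$ refines $[u]$. It is *represented* by a true vertex $p$ if $s(p)=c$ and $L_p=u^{-1}L$. Represented pairs are compatible, and they remain represented along any path from $c$. Every true vertex with image $c$ represents some pair $(u,c)$.

The quotient is refined by *submitting* block games. For a block game $\Gamma$, let $E_\Gamma$ be the set of $u$ such that Eve wins $\Gamma$ when it is played after the prefix $u$. Membership in $E_\Gamma$ depends only on $u^{-1}L$. The questions of Lemma 22 are themselves block games, in which Adam or Eve first chooses $u\in K$. So we can compute the minimal automaton of $E_\Gamma$ efficiently.

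If membership in $E_\Gamma$ is not determined by $[u]$, we replace $G$ by the accessible part of its product with this automaton, and restart. The new graph is a strictly larger quotient of $R$, so there are fewer than $n$ restarts. As long as there is no restart:

> $(\dagger)$ For every submitted game, the winner after $u$ depends only on $[u]$.

Whenever a node $C$ is built, we submit a game $\Gamma(c)$ for each $c\in C$. In it, the players alternately extend a path of $C$ from $c$ by non-empty finite paths.

**Lemma 23.**

1. All true nodes with shadow $C$ have the same parity. The corresponding player, called the *owner* of $C$, wins $\Gamma(c)$ after every $u$ compatible with $c$.
2. Let $c'$ belong to a child $C'$ of $C$. If $(u,\mu(c'))$ is represented, then so is $(uz,c'\cdot z)$ for some $z\in\mathrm{Fol}(c')$.

*Proof.* (1) Suppose that $(u,c)$ is represented in a true node. The player of its parity wins $\Gamma(c)$ after $u$ by playing blocking paths of that node. Now apply $(\dagger)$.

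(2) Let $p$ represent $(u,\mu(c'))$. Let the owner of $C'$ follow a winning strategy in $\Gamma(c')$ after $u$. Let the opponent traverse, at every turn, a synchronising path of $C'$ for $\mathcal H(C)$. Call the resulting word $w$.

The owners of $C$ and $C'$ differ, so the true path $(p,w)$ is not proper. Some suffix of it lifts to a true child. The image of this lift under $s$ lies in a member of $\mathcal H(C)$, so it coincides with $(c',w)$ after the next synchronising path. From then on, the vertices of the lift represent the current pair. ∎

#### Computing the children

For $c\in C$, let $\mathcal F(c)$ be the set of $F$ such that $(c,F)$ is a vertex of a member of $\mathcal H(C)$. It has at most $n$ elements, each with a deterministic automaton of at most $n+1$ states.

**Lemma 24.** Given a list of conditions of the forms $K\subseteq F$ and $K\cap F\neq\emptyset$, with $K$ regular, we can decide efficiently whether some $F\in\mathcal F(c)$ satisfies them all.

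*Proof.* Since $F\subseteq\mathrm{Fol}(c)$, we may assume that every $K$ is a non-empty subset of $\mathrm{Fol}(c)$. We add the condition $\{\varepsilon\}\subseteq F$ so that the list is non-empty. By symmetry, assume that Eve owns $C$. Let $C_0,\dots,C_k=C$ be the branch leading to $C$.

Consider the following block game. Adam first plays a word leading to $C_0$ in $G$. Then, for $i=0,\dots,k$, Eve plays a finite path of $C_i$. If $i<k$, Adam continues it in $C_i$ and selects a vertex of $C_{i+1}$ refining its endpoint. After this opening, the following round is repeated forever in $C$:

1. Adam plays a non-empty path to $c$.
2. Eve chooses a condition.
3. A word of its language $K$ is read from $c$. Eve chooses it for an inclusion, and Adam chooses it for an intersection.

Suppose that $F\in\mathcal F(c)$ satisfies all the conditions. Take a true vertex $p=(v,F)$ with $s(v)=c$, in a true node $D$. During the opening, Adam keeps the current pair represented in the successive ancestors of $D$. In the first round he moves to $v$. He can ensure that the word in part 3 always belongs to $F$, so it can be read from $p$ in $D$. In each later round he returns to $p$ by a blocking path of $D$. The play ends with a proper path of the odd node $D$, and Adam wins.

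Suppose that no $F$ satisfies all the conditions. Eve makes the current pair represented in $C_0$ by Fact 1, and in each later $C_i$ by Lemma 23. The rounds then follow a path in an even true node with shadow $C$. In part 2, if this path has a surviving lift, she takes the endpoint $(v,F)$ of an oldest one. Then $F\in\mathcal F(c)$, and she chooses a condition that $F$ violates. She can ensure that the word read is outside $F$, which ends that lift. By Fact 6 the path is proper, and Eve wins. ∎

Suppose that we know some members $F_1,\dots,F_m$ of $\mathcal F(c)$, initially none. Start with the conditions $(\Sigma^*\setminus F_i)\cap F\neq\emptyset$ for all $i$. If they are unsatisfiable, every member of $\mathcal F(c)$ is contained in some $F_i$, and we stop.

Otherwise we run the algorithm of Lemma 22. If a question can be added to the list of conditions while keeping it satisfiable, we add it and answer yes. If not, we answer no. At every moment, all answers given so far are correct for each $F\in\mathcal F(c)$ satisfying the current list. The algorithm therefore stops within its polynomial bound and returns a new member of $\mathcal F(c)$. This can happen at most $n$ times.

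Do this for every $c\in C$. Each pair $(c,F_i)$ generates a member of $\mathcal H(C)$, and every member of $\mathcal H(C)$ is $\preceq$ one of these. The maximal ones are the children of $C$. Thus we either restart or build the whole forest efficiently.

#### Checking the quotient

Finally, we submit a game $\Gamma'(c)$ for each vertex $c$ of each node $C$. It starts at $c$. In each round, the owner of $C$ chooses a vertex $p$ of a child with $\mu(p)$ the current vertex. The opponent then extends the path in $C$ by a word outside $\mathrm{Fol}(p)$. Such a word exists because a blocking path starts at every true vertex. If there is no $p$ to choose, the opponent plays any non-empty path.

The owner can force the path to be proper in $C$, by Fact 6. Conversely, the opponent can follow any given proper path. So the owner wins $\Gamma'(c)$ after $u$ exactly when $uw$ is winning for the owner for every proper path $(c,w)$.

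This holds when $(u,c)$ is represented by a true vertex $p$. Indeed, if $(c,w)$ is proper then so is $(p,w)$, since a lift to a true child would give a lift to a member of $\mathcal H(C)$, and hence to a child of $C$. By $(\dagger)$, it holds for every compatible pair.

Suppose that no restart occurs. Let $[u]=[u']$ and $w\in\Sigma^\omega$. The path $([u],w)$ has a suffix in a root. By lifting suffixes to children for as long as possible, we obtain $w=xw'$ and a proper path $(c,w')$ of a node $C$, with $(ux,c)$ and $(u'x,c)$ compatible. Hence
$$uw\in L\iff\text{Eve owns }C\iff u'w\in L.$$
So $G=R$, and the forest is the true one. We output the automaton of Definition 10, which is optimal by Section 4. This proves Theorem 20. ∎

## 6 Conclusions

The least size of an HD alternating parity automaton for an ω-regular language is the number of tips of its reduced alternating cycle decomposition. One automaton attains both this size and the least number of priorities. It can be computed from any equivalent HD alternating parity automaton, and this can be done in polynomial time if and only if parity games can be solved in polynomial time.

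Our argument relies on the parity condition, notably in Lemma 15. It leaves open whether the optimal transformation into HD Rabin automata of [CCFL24] has a similar version without morphisms.
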